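\documentclass[oneside]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DdR}{D_{\mathrm{dR}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of the cubic Chabauty criterion]{A short proof of the cubic Chabauty criterion for hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

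\begin{document}

\begin{abstract}
We give a short proof of Berry's depth 3 Chabauty--Kim finiteness criterion for odd degree hyperelliptic curves over $\Q$. The three explicit computations on which the original proof rests are replaced by a single splitting over $\Z_2$, which exists because $3$ and $2g+1$ are odd.
\end{abstract}

\maketitle

\section{Introduction}

For a curve $X/\Q$ of genus $g\geq 2$ with a rational base point, and a prime $p$ of good reduction, the \textit{Chabauty--Kim method} \cite{Kim09} produces subsets
\[
X(\Q_p)\supseteq X(\Q_p)_1\supseteq X(\Q_p)_2\supseteq X(\Q_p)_3\supseteq\cdots\supseteq X(\Q).
\]
To prove that $X(\Q_p)_n$ is finite, one bounds the Bloch--Kato Selmer groups of the first $n$ graded pieces $U[1],\dots,U[n]$ of the unipotent fundamental group. Depth 1 is the method of Chabauty and Coleman, and depth 2 includes the quadratic Chabauty method of Balakrishnan and Dogra \cite{BD18}. For hyperelliptic curves and $p=2$, Dogra \cite{Dog23,Dog24} bounded the Selmer group in depth 2 by a $2$-descent, and Berry \cite{Ber25} refined these bounds. Berry \cite{Ber26} then extended the descent to depth 3. The purpose of this paper is to simplify the proof of that result.

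From now on $p=2$, and $X$ is the smooth projective curve given by $y^2=f(x)$, with $f\in\Q[x]$ separable of degree $2g+1\geq 5$. Let $J$ be its Jacobian, and let $S$ be a finite set of places of $\Q$ containing $2$, $\infty$ and all bad primes of $X$. Write $G_S$ for the Galois group of the largest extension of $\Q$ unramified outside $S$, and put
\[
M\coloneqq \big(J[2]\otimes(\wedge^2J[2]/\F_2)\big)/{\wedge^3J[2]},\qquad d_{X,S}\coloneqq\dim_{\F_2}H^1(G_S,M).
\]
The two quotients come from the Weil pairing and the Jacobi identity, as recalled in Section~\ref{sec:descent}. For a number field $F$, set
\[
d(F)\coloneqq \rk_\Z\mathcal{O}_{F,S}^\times+\dim_{\F_2}\Cl_S(F)[2].
\]
Given distinct roots $\alpha,\beta,\gamma$ of $f$, let $d_i\coloneqq d(K_i)$, where
\[
K_1\coloneqq\Q(\alpha),\qquad K_2\coloneqq\Q(\alpha+\beta+\gamma),\qquad K_3\coloneqq\Q(\alpha,\beta+\gamma).
\]
The formula for $d_{X,S}$ is shortest when
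\begin{equation}\label{star}\tag{$\star$}
[K_2:\Q]=\tfrac13g(4g^2-1),\qquad [K_3:K_2]=3.
\end{equation}

\begin{introtheorem}[Berry]\label{ThmA}
With the notation above, the following hold.
\begin{itemize}
\item[(1)] The integer $d_{X,S}$ is effectively computable, and $\dim_{\Q_2}H^1_f(\Q,U[3])\leq d_{X,S}$.
\item[(2)] If $f$ is irreducible and satisfies \eqref{star}, then $d_{X,S}=d_3-(d_2+d_1)+\#(S\setminus\{\infty\})$.
\item[(3)] The set $X(\Q_2)_3$ is finite provided that
\[
d_{X,S}+\dim_{\Q_2}H^1_f(\Q,\wedge^2V_2J)<\tfrac16(g+1)(2g+1)(7g-6)-\rk_\Z J(\Q).
\]
\end{itemize}
\end{introtheorem}

The proof in \cite{Ber26} rests on three computations. A Smith normal form argument shows that the natural integral model of $U[3]$ is torsion-free. A retraction onto $\wedge^3J[2]$ is built from sums over triples of roots and checked by several parity counts. A retraction onto $J[2]$ is built separately for each value of $\deg f$ modulo $4$. We obtain all three conclusions at once, before reducing modulo $2$, from a triangular matrix with diagonal entries $3$ and $2g+1$ (Lemma~\ref{split}). This step makes no use of the roots of $f$ and is valid for every curve.

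The linear algebra is known in other settings. The decomposition of $V\otimes\wedge^2V$ for a real symplectic space $V$, with the constant $2g+1$, can be found in \cite[\S1.2]{AP11}, and the same constant appears in the modular representation theory of the symplectic group \cite{Mar18}. Our contribution is to apply the decomposition to the $2$-adic Tate module. The strategy of passing to permutation modules is Dogra's \cite{Dog23}, and the permutation modules used in Section~\ref{sec:bounds} are the ones found by Berry.

Our statement differs from the printed one \cite[Theorem A]{Ber26} in two places. First, the last term of (2) appears there as $\#S$. It has to be read as the number of finite primes in $S$, in agreement with Berry's own example (Remark~\ref{example}). Second, the inequality in (1) is printed with a strict sign. The proof in \cite[\S2]{Ber26} gives $\leq$, which is all that (3) uses, and strictness is argued in a subsequent remark that assumes the Bloch--Kato conjectures. If $\infty$ is counted in $\#S$, the two differences cancel: the printed parts (1) and (2) combine to the bound $\dim_{\Q_2}H^1_f(\Q,U[3])<d_3-(d_2+d_1)+\#S$, and this is exactly the bound in Theorem~\ref{ThmA}.

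We do not prove unconditionally that (1) is strict for every curve. We recover Berry's conditional statement, and we remove the conjecture under a mild hypothesis on $f$. This supplement plays no part in the proof of Theorem~\ref{ThmA}.

\begin{introtheorem}\label{ThmB}
We have $\dim_{\Q_2}H^1_f(\Q,U[3])<d_{X,S}$ in each of the following cases:
\begin{itemize}
\item[(a)] $H^1_f(\Q,U[3]^*(1))=0$, as the Bloch--Kato conjectures predict for every $X$;
\item[(b)] for some odd prime $\ell$, the polynomial $f$ lies in $\Z_\ell[x]$, its leading coefficient is a unit, and its discriminant has valuation $1$.
\end{itemize}
\end{introtheorem}

\subsection{Notation and conventions}

As in \cite{Ber26}, the set $X(\Q_2)_3$ is defined, for $X$ with good reduction at $2$, by means of the Selmer scheme of \cite[\S2]{BD18}. Good reduction at $2$ is assumed only in statements about this set. We write $H^1_f$ for the Selmer groups of \cite{BK90}. For a $2$-adic representation $E$ of $G_S$, the group $H^1_f(\Q,E)$ consists of the classes in $H^1(G_S,E)$ that are crystalline at $2$ and unramified at all odd primes. For a finite $\F_2[G_S]$-module $N$, we abbreviate $h(N)\coloneqq\dim_{\F_2}H^1(G_S,N)$.

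Put $T\coloneqq T_2J$, $V\coloneqq V_2J$ and $W\coloneqq J[2]=T/2T$. These are $G_S$-modules. After choosing a generator of $\Z_2(1)$, the Weil pairing becomes a perfect alternating form $\langle\ ,\,\rangle\colon T\times T\to\Z_2$. For a symplectic basis $a_1,b_1,\dots,a_g,b_g$, with $\langle a_i,b_i\rangle=1$, the element
\[
\omega\coloneqq\sum_{i=1}^g a_i\wedge b_i\in\wedge^2T
\]
does not depend on the basis. The Galois action scales both the form and $\omega$ by the cyclotomic character. Exterior powers are alternating, so $x\wedge x=0$ also over $\F_2$.

\section{The Chabauty--Kim method and descent}\label{sec:descent}

The graded Lie algebra $\bigoplus_iU[i]$ attached to the lower central series of the fundamental group is the free Lie algebra on $V$ modulo the ideal generated by $\omega$ \cite{Lab70}. In degrees at most $3$, this says that
\[
U[1]=V,\qquad U[2]=\wedge^2V/\Q_2\omega,\qquad U[3]=L\otimes\Q_2,
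\]
where $L$ is the cokernel of the equivariant map $(j,k)\colon{\wedge^3T}\oplus T(1)\to T\otimes\wedge^2T$ given by
\[
j(x\wedge y\wedge z)=x\otimes(y\wedge z)+y\otimes(z\wedge x)+z\otimes(x\wedge y),\qquad k(x)=x\otimes\omega.
\]
The module $M$ is the cokernel of the reduction of $(j,k)$ modulo $2$, so $M=L/2L$.

From the Chabauty--Kim method we need only its general dimension criterion, which is also the starting point of \cite{Ber26}. It is due to Kim \cite{Kim09}. For the form involving the Mordell--Weil rank, see \cite[\S2]{BD18} and \cite[\S6.3]{Bet21}.

\begin{theorem}[Kim]\label{kim}
The set $X(\Q_2)_n$ is finite if
\[
\rk_\Z J(\Q)+\sum_{i=2}^n\dim_{\Q_2}H^1_f(\Q,U[i])<\sum_{i=1}^n\dim_{\Q_2}\DdR(U[i])/\Fil^0.
\]
\end{theorem}

\subsection{An integral splitting}

\begin{lemma}\label{split}
There is an isomorphism of $\Z_2[G_S]$-modules
\[
T\otimes\wedge^2T\simeq L\oplus{\wedge^3T}\oplus T(1).
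\]
In particular, $L$ is a free $\Z_2$-module, and $W\otimes\wedge^2W\simeq M\oplus{\wedge^3W}\oplus W$.
\end{lemma}

\begin{proof}
Define $(m,c)\colon T\otimes\wedge^2T\to{\wedge^3T}\oplus T(1)$ by
\[
m\big(x\otimes(y\wedge z)\big)=x\wedge y\wedge z,\qquad
c\big(x\otimes(y\wedge z)\big)=2\langle y,z\rangle x-\langle z,x\rangle y-\langle x,y\rangle z.
\]
Both expressions vanish when $y=z$, so the maps are well defined, and both are equivariant. Clearly $mj=3$. Summing the formula for $c$ over the cyclic permutations of $x,y,z$ gives $cj=0$, because $2-1-1=0$. Finally,
\[
ck(x)=2gx+\sum_{i=1}^g\big(\langle x,b_i\rangle a_i+\langle a_i,x\rangle b_i\big)=(2g+1)x.
\]
Therefore
\[
(m,c)\circ(j,k)=\begin{pmatrix}3&mk\\0&2g+1\end{pmatrix}.
\]
As $3$ and $2g+1$ are units in $\Z_2$, this is an automorphism, and so $(j,k)$ has an equivariant left inverse. The last assertion follows on reducing modulo $2$, where the Tate twist becomes trivial.
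\end{proof}

\subsection{Local dimensions and 2-descent}

The filtered space $\DdR(V)$ has two graded pieces of dimension $g$, in degrees $0$ and $-1$. On de Rham representations, $\DdR$ is an exact tensor functor to filtered vector spaces. Using Lemma~\ref{split} for the last row, we find the following dimensions.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
i&\dim U[i]&\dim\Fil^0\DdR(U[i])\\ \hline
1&2g&g\\
2&\binom{2g}{2}-1&\binom g2\\
3&2g\binom{2g}{2}-\binom{2g}{3}-2g=\frac83(g^3-g)&g\binom g2-\binom g3=\frac13(g^3-g)
\end{array}
\end{equation}
For $n=3$, the right-hand side in Theorem~\ref{kim} is therefore
\begin{equation}\label{local}
g+\tfrac12(3g^2-g-2)+\tfrac73(g^3-g)=\tfrac16(g+1)(2g+1)(7g-6).
\end{equation}

Since $L$ is free, the sequence $0\to L\xrightarrow{2}L\to M\to0$ is exact, and it embeds $H^1(G_S,L)\otimes\F_2$ in $H^1(G_S,M)$. The $\Z_2$-module $H^1(G_S,L)$ is finitely generated, and tensoring it with $\Q_2$ gives $H^1(G_S,U[3])$ \cite[\S2]{Tat76}. Hence
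\begin{equation}\label{descent}
\dim_{\Q_2}H^1_f(\Q,U[3])\leq\dim_{\Q_2}H^1(G_S,U[3])\leq\dim_{\F_2}H^1(G_S,L)\otimes\F_2\leq d_{X,S}.
\end{equation}

We will evaluate $d_{X,S}$ using the following standard fact.

\begin{lemma}\label{kummer}
Let $\Omega$ be a finite $G_S$-set. Choose a point in each orbit, and let $F_1,\dots,F_r$ be the fixed fields of their stabilisers. Then $h(\F_2[\Omega])=\sum_{i=1}^r(d(F_i)+1)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, an orbit with field $F$ contributes $H^1_{\textnormal{\'et}}(\mathcal{O}_{F,S},\mu_2)$. As $2\in S$, the Kummer sequence makes this group an extension of $\Cl_S(F)[2]$ by $\mathcal{O}_{F,S}^\times\otimes\F_2$. The latter has dimension $\rk_\Z\mathcal{O}_{F,S}^\times+1$, since the roots of unity in $F$ form a cyclic group of even order.
\end{proof}

\section{The bound in depth 3}\label{sec:bounds}

Let $\Omega_1$ be the set of roots of $f$, let $\Omega_2$ be the set of its three-element subsets, and let $\Omega_3$ be the set of pairs $(\alpha,\{\beta,\gamma\})$ with $\alpha,\beta,\gamma$ distinct roots. Recall the classical description of $W=J[2]$ as the submodule of $P\coloneqq\F_2[\Omega_1]$ formed by the sums of an even number of roots (see, for example, \cite[\S2]{Dog23}). Let $s\in P$ be the sum of all the roots. Since $\deg f$ is odd,
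\[
P=W\oplus\F_2s.
\]
In particular, the Galois action on each $\Omega_i$ factors through $G_S$.

\begin{proposition}\label{perm}
There is an isomorphism of $G_S$-modules
\[
M\oplus\F_2[\Omega_1]\oplus\F_2[\Omega_2]\simeq\F_2[\Omega_3]\oplus\F_2.
\]
\end{proposition}

\begin{proof}
For a fixed root $\alpha$, the elements $\alpha+\beta\in P$ with $\beta\neq\alpha$ form a basis of $W$. Thus $P\otimes\wedge^2W$ and $\wedge^3P$ have the respective bases
\[
\alpha\otimes\big((\alpha+\beta)\wedge(\alpha+\gamma)\big)\qquad\text{and}\qquad\alpha\wedge\beta\wedge\gamma.
\]
There are no signs over $\F_2$, so $G_S$ permutes these bases as it permutes $\Omega_3$ and $\Omega_2$. Expanding $P=W\oplus\F_2s$ and applying Lemma~\ref{split}, we get
\begin{align}
\F_2[\Omega_3]&\simeq P\otimes\wedge^2W\simeq(W\otimes\wedge^2W)\oplus{\wedge^2W}\simeq M\oplus W\oplus{\wedge^3W}\oplus{\wedge^2W},\label{flags}\\
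\F_2[\Omega_2]&\simeq{\wedge^3P}\simeq{\wedge^3W}\oplus{\wedge^2W}.\notag
\end{align}
So $\F_2[\Omega_3]\simeq M\oplus W\oplus\F_2[\Omega_2]$. Now add a summand $\F_2$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Applying $h$ to Proposition~\ref{perm} gives
\begin{equation}\label{formula}
d_{X,S}=h(\F_2[\Omega_3])-h(\F_2[\Omega_2])-h(\F_2[\Omega_1])+h(\F_2).
\end{equation}

(1) The inequality is \eqref{descent}. By Lemma~\ref{kummer}, the right-hand side of \eqref{formula} is an explicit combination of the numbers $d(F)$ for finitely many computable subfields $F$ of the splitting field of $f$. Dirichlet's theorem gives the rank of $\mathcal{O}_{F,S}^\times$, and $\Cl_S(F)$ is effectively computable \cite[\S5]{Len92}. Hence so is $d_{X,S}$.

(2) The field $K_i$ is fixed by the stabiliser of a point of $\Omega_i$, namely $\alpha$, $\{\alpha,\beta,\gamma\}$ or $(\alpha,\{\beta,\gamma\})$. Its degree is therefore at most the size of the orbit of that point. Since $\binom{2g+1}{3}=\frac13g(4g^2-1)$, the hypotheses say that $[K_i:\Q]=\#\Omega_i$ for $i=1,2,3$. So $\Omega_i$ is a single orbit with field $K_i$, and Lemma~\ref{kummer} turns \eqref{formula} into
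\[
d_{X,S}=(d_3+1)-(d_2+1)-(d_1+1)+(d(\Q)+1).
\]
It remains to note that $d(\Q)=\#(S\setminus\{\infty\})$.

(3) The Weil pairing sends $\omega$ to $g\neq0$, so $\wedge^2V\simeq U[2]\oplus\Q_2(1)$. Since $H^1_f(\Q,\Q_2(1))=\Z^\times\otimes\Q_2=0$, we have $H^1_f(\Q,\wedge^2V)\simeq H^1_f(\Q,U[2])$. By \eqref{local} and \eqref{descent}, the assumed inequality implies that of Theorem~\ref{kim} for $n=3$.
\end{proof}

\begin{remark}
In \cite[\S3]{Ber26} the criterion is stated with $H^1_f(\Q,U[2])$ and with the constant $h(P\otimes\wedge^2W)-\sum_{n=1}^3h(\wedge^nW)$. This constant equals $d_{X,S}$ by \eqref{flags}, so we have proved that form of the criterion as well.

Berry also writes the generator of $\F_2\subseteq\wedge^2W$ as $\theta=\sum_{\{\alpha,\beta\}}\alpha\wedge\beta$. This is the reduction of $\omega$. Indeed, the Weil pairing on $W$ is the restriction of the dot product on $P$, and contracting $\theta$ with a root $\alpha$ gives $\alpha+s$. Thus contraction with $\theta$ kills $s$ and is the identity on $W$, and these two properties characterise $\omega$ modulo $2$.
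\end{remark}

\section{Strictness and a genus 2 example}

The proof of Theorem~\ref{ThmA} is complete, and we turn to the supplement. Case (a) follows the argument of \cite[\S2]{Ber26}.

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Suppose that $\dim_{\Q_2}H^1_f(\Q,U[3])=d_{X,S}$. Then equality holds throughout \eqref{descent}, so
\begin{equation}\label{equality}
H^1_f(\Q,U[3])=H^1(G_S,U[3]),\quad\text{and}\quad H^1(G_S,L)\to H^1(G_S,M)\text{ is surjective.}
\end{equation}

(a) When $H^1_f(\Q,U[3]^*(1))=0$, Poitou--Tate duality \cite[Proposition II.2.2.1]{FPR94} shows that $H^1(G_S,U[3])$ surjects onto $H^1(\Q_2,U[3])/H^1_f(\Q_2,U[3])$. For a de Rham representation $E$ of $G_{\Q_2}$, the local Euler characteristic formula gives $\dim H^1\geq\dim H^0+\dim E$, while $\dim H^1_f=\dim H^0+\dim\DdR(E)/\Fil^0$ \cite[Corollary 3.8.4]{BK90}. By \eqref{table}, the quotient above has dimension at least $\frac13(g^3-g)>0$. This contradicts \eqref{equality}.

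(b) We construct a class in $H^1(G_S,M)$ that cannot lift to a Selmer class. Write $[x,[y,z]]$ for the image of $x\otimes(y\wedge z)$ in $L$.

\textit{The action of inertia.} Modulo $\ell$, the polynomial $f$ has one double root and its other roots are simple. The double root lifts to a quadratic factor over $\Z_\ell$ whose discriminant has valuation $1$. Call its roots $\beta$ and $\gamma$. The inertia group $I$ at $\ell$ acts on $\Omega_1$ through the transposition $(\beta\,\gamma)$, and $X$ has a regular model over $\Z_\ell$ whose special fibre is geometrically irreducible with a single node. The Picard--Lefschetz formula \cite[Expos\'e XV]{SGA7} then gives a vector $a_1\in T\setminus2T$ and a surjective homomorphism $t\colon I\to\Z_2$ such that
\[
\sigma v=v+t(\sigma)\langle a_1,v\rangle a_1\qquad(\sigma\in I,\ v\in T).
\]
Fix $\tau\in I$ with $t(\tau)=1$. It acts nontrivially on $W$, so it swaps $\beta$ and $\gamma$. Put $e_\alpha\coloneqq\alpha+s\in W$. Then $\tau$ moves $e_\alpha$, or equivalently $\langle a_1,e_\alpha\rangle\neq0$, exactly when $\alpha\in\{\beta,\gamma\}$. We can therefore complete $a_1$ to a symplectic basis with $b_1$ lifting $e_\beta$, and choose lifts $u_\alpha\in T$ of the $e_\alpha$ with
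\[
u_\beta=b_1,\qquad u_\gamma=\tau b_1=b_1+a_1,\qquad\langle a_1,u_\alpha\rangle=0\quad(\alpha\neq\beta,\gamma).
\]

\textit{A global class.} For $\sigma\in G_S$, define
\[
\delta_\alpha(\sigma)\coloneqq\tfrac12(\sigma u_{\sigma^{-1}\alpha}-u_\alpha)\in T,\qquad
\xi(\sigma)\coloneqq\sum_{\alpha\in\Omega_1}[u_\alpha,[u_\alpha,\delta_\alpha(\sigma)]]\bmod 2L.
\]
The identities $\delta_\alpha(\sigma\rho)=\delta_\alpha(\sigma)+\sigma\delta_{\sigma^{-1}\alpha}(\rho)$ and $\sigma e_\alpha=e_{\sigma\alpha}$ show that $\xi\colon G_S\to M$ is a cocycle. We have $\delta_\beta(\tau)=a_1$ and $\delta_\alpha(\tau)=0$ for $\alpha\neq\beta$, so $\xi(\tau)=[b_1,[b_1,a_1]]\bmod2L$.

\textit{An invariant functional.} Expand the commutator $[x,[y,z]]$ in the tensor algebra of $T$, and let $\lambda$ be the sum of the coefficients of the words $b_1b_1a_1$ and $b_1a_2b_2$. It vanishes on the image of $j$ by the Jacobi identity. On $x\otimes\omega$ the two coefficients are $-x_0$ and $x_0$, where $x_0$ is the coefficient of $b_1$ in $x$. Hence $\lambda$ defines a map $L\to\Z_2$, and $\lambda([b_1,[b_1,a_1]])=1$. An element $\sigma\in I$ substitutes $b_1+t(\sigma)a_1$ for $b_1$. This changes $\lambda$ by $t(\sigma)$ times the coefficient of $b_1b_1b_1$, which is zero in any commutator. So $\lambda$ is $I$-invariant.

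By \eqref{equality}, the class of $\xi$ lifts to some $\tilde\xi\in H^1(G_S,L)$ whose image in $H^1(I,U[3])$ is zero. Applying $\lambda$, we find that the homomorphism $\lambda\circ\tilde\xi|_I\colon I\to\Z_2\subset\Q_2$ is zero. But its value at $\tau$ is congruent to $\lambda(\xi(\tau))=1$ modulo $2$, a contradiction.
\end{proof}

\begin{remark}\label{example}
The rank $4$ example of \cite[\S4]{Ber26} has $f=4x^5+8x^4+4x^2+8x+1$ and $S=\{2,1115467,\infty\}$. The computations reported there give $d_1=7$, $d_2=11$ and $d_3\leq28$. Theorem~\ref{ThmA}(2) then yields $d_{X,S}\leq28-18+2=12$, which is the bound Berry obtains. The discriminant of $f$ is $-2^8\cdot1115467$, so Theorem~\ref{ThmB}(b) applies, and the inequality in Theorem~\ref{ThmA}(1) is unconditionally strict for this curve.
\end{remark}

\begin{thebibliography}{FPR94}

\bibitem[AP11]{AP11}
R.~Albuquerque and R.~Picken, \emph{On invariants of almost symplectic connections}, arXiv:1107.1860.

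\bibitem[BD18]{BD18}
J.~S.~Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points I: $p$-adic heights}, Duke Math. J. \textbf{167} (2018), 1981--2038.

\bibitem[Ber25]{Ber25}
L.~Berry, \emph{Refined effective bounds for Bloch--Kato Selmer groups associated to hyperelliptic curves}, arXiv:2502.11154.

\bibitem[Ber26]{Ber26}
L.~Berry, \emph{A cubic Chabauty criterion for hyperelliptic curves}, arXiv:2610.03255.

\bibitem[Bet21]{Bet21}
L.~A.~Betts, \emph{Weight filtrations on Selmer schemes and the effective Chabauty--Kim method}, arXiv:2106.01218.

\bibitem[BK90]{BK90}
S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math. \textbf{86}, Birkh\"auser, 1990, 333--400.

\bibitem[Dog23]{Dog23}
N.~Dogra, \emph{$2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves I}, arXiv:2312.04996.

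\bibitem[Dog24]{Dog24}
N.~Dogra, \emph{$2$-descent for Bloch--Kato Selmer groups and rational points on hyperelliptic curves II}, arXiv:2403.07476.

\bibitem[FPR94]{FPR94}
J.-M.~Fontaine and B.~Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato: cohomologie galoisienne et valeurs de fonctions $L$}, Motives, Proc. Sympos. Pure Math. \textbf{55}, Part~1, Amer. Math. Soc., 1994, 599--706.

\bibitem[Kim09]{Kim09}
M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009), 89--133.

\bibitem[Lab70]{Lab70}
J.~P.~Labute, \emph{On the descending central series of groups with a single defining relation}, J. Algebra \textbf{14} (1970), 16--23.

\bibitem[Len92]{Len92}
H.~W.~Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer. Math. Soc. (N.S.) \textbf{26} (1992), 211--244.

\bibitem[Mar18]{Mar18}
\'A.~L.~Mart\'inez, \emph{Low-dimensional irreducible rational representations of classical algebraic groups}, arXiv:1811.07019.

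\bibitem[SGA7]{SGA7}
P.~Deligne and N.~Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[Tat76]{Tat76}
J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\end{thebibliography}

\end{document}
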